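# Logarithmic size scaling of failure strength at high disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Danku, Pál and Kun showed that a fiber bundle with power law distributed thresholds first strengthens and then weakens as its size $N$ grows. Under localized load sharing (LLS) they fitted the decreasing branch by a power law. We derive the size scaling on the square lattice rigorously, for disorder exponent $0<\mu<1$ and upper cutoff $M$. Below $N_c=M^\mu$ the typical strength grows as $N^{1/\mu-1}$ for every load conserving rule, although the mean strength never exceeds that of one fiber. Above $N_c$ the decay is logarithmic. If an isolated broken fiber hands its load to one survivor, the nearest neighbor rule gives a strength of at most $CM^{1-\mu}/\ln(N/N_c)$, and a local choice of the survivor attains this order. For the history independent form of nearest fiber sharing the strength is $M^{1-\mu}[\ln(N/N_c)]^{-2/3+o(1)}$.

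## 1. Introduction

The strength of a disordered solid depends on its size. A larger sample contains weaker spots, where cracks start at lower loads, but it also contains stronger elements that can stop them [3]. Which effect prevails depends on the amount of disorder and on how the load of failed regions is redistributed.

The fiber bundle model is the simplest setting for this competition [4]. With equal load sharing (ELS) the strength converges to a positive limit [5]. With LLS in one dimension it decays logarithmically [6,7]. In two dimensions LLS can be defined in several ways, and at moderate disorder these have been studied mainly by simulations and approximate crack models [8–10].

For fat-tailed thresholds, Kádár et al. [2] found that the ELS strength increases up to a characteristic size $N_c$, and explained this by the strongest fiber. Danku, Pál and Kun [1] observed the same increase for LLS. Above $N_c$ they fitted the LLS critical strain by a power law converging to a limit that grows with the cutoff. They attributed the absence of a logarithmic size effect to the fat tail. These LLS results are numerical, and we know of no earlier proof of a size scaling law in this regime.

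In this paper we prove the increasing regime for all load conserving rules and show that the logarithmic size effect survives fat-tailed disorder. We treat both the history dependent rule of Ref. [1] and its history independent counterpart. Their logarithmic exponents turn out to differ.

## 2. Materials and Methods

### 2.1. Fiber bundle model with controllable disorder

The $N=L^2$ fibers have unit stiffness and occupy a square lattice with free boundaries. As in Ref. [1], the thresholds $X_i$ are independent, with

$$Q(t)=\Pr(X>t)=\frac{t^{-\mu}-M^{-\mu}}{1-M^{-\mu}},\qquad 1\le t\le M .$$

We fix $0<\mu<1$. The total load $F=N\sigma$ is raised quasi-statically, and $\sigma_c$ is the value of $\sigma$ at which all fibers fail. We write

$$N_c=M^\mu,\qquad \Lambda=\ln (N/N_c).$$

Constants $c,C>0$ depend only on $\mu$ and on the parameter $\eta$ of Theorem 2. "With high probability" (w.h.p.) refers to $\Lambda\to\infty$. A fiber is *strong* if $X>M/2$.

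Directly from the formula for $Q$,

$$Q(t)\ge ct^{-\mu}\ \ (1\le t\le M/2),\qquad \frac{Q(t)}{Q(\ell)}\le\Big(\frac{\ell}{t}\Big)^{\mu}\ \ (1\le\ell\le t),\qquad \langle\min(X,t)\rangle\le\frac{t^{1-\mu}}{1-\mu}. \tag{1}$$

Markov's inequality applied to $\sum\min(X_i,t)$ gives

$$\Pr(X_1+\dots+X_n\ge t)\le \frac{n\,t^{-\mu}}{1-\mu}. \tag{2}$$

We also use Chernoff's bound: a sum $Z$ of independent variables in $[0,t]$ with $\langle Z\rangle\le s/4$ obeys

$$\Pr(Z\ge s)\le e^{-s/(2t)}. \tag{3}$$

### 2.2. Localized load sharing

**Hand-over rule.** An avalanche proceeds in rounds. All overloaded fibers break, and each divides its load equally among its intact lattice neighbors. Ref. [1] does not say what happens when there is no such neighbor, which is the usual case once the survivors are sparse. We let the whole load go to one intact fiber, selected by any *search* that uses the past history but not the hidden thresholds. Two local examples are:

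- the *nearest search*, which selects a closest intact fiber (compare [11,12]);
- the *quadtree search*, for $L$ a power of two, which selects within the smallest dyadic square containing the broken fiber and an intact one (compare the hierarchical bundles of [13]).

External increments are divided equally among the $n$ intact fibers. Thus $dF=n\,db$, where the *background load* $b$ is a lower bound on the load of each intact fiber. The load injected at site $i$ is at most $\min(X_i,b)$, so

$$F\le\sum_i\min(X_i,b). \tag{4}$$

Loads on intact fibers never decrease. Given the history, their thresholds are therefore independent, each conditioned only to exceed its present load.

**Tributary rule.** The load $\sigma$ applied at each site is borne in equal parts by the intact fibers nearest to that site. If $S$ is the intact set, fiber $y$ carries $\sigma w_S(y)$, where $w_S(y)$ counts the sites of its Voronoi cell, with ties shared. This agrees with the hand-over rule for a single broken fiber, and in one dimension it is the rule of Harlow and Phoenix [6].

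Call a nonempty set $S$ *stable* if $\sigma w_S(y)\le X_y$ for all $y\in S$. Removing fibers only increases the other loads, so no fiber of a stable set ever breaks. Conversely, the survivors form a stable set. Hence the bundle survives $\sigma$ exactly when a stable set exists.

## 3. Results

### 3.1. Size scaling below the characteristic size

Let $\varepsilon_c$ be the mean load per intact fiber when the final avalanche starts.

**Theorem 1.** *Consider any rule that keeps loads nonnegative and conserves their sum.*

*(a) For $N\le N_c$ and $s>0$,*

$$\Pr(\sigma_c<sN^{1/\mu-1})\le e^{1-s^{-\mu}},\qquad \Pr(\sigma_c\ge sN^{1/\mu-1})\le \frac{s^{-\mu}}{1-\mu}.$$

*(b) For all $N$, $\langle\sigma_c\rangle\le\langle X\rangle$. If $N/N_c\to0$, then $\langle\sigma_c\rangle/\langle X\rangle\to1$. For ELS and for hand-over rules, $\langle\varepsilon_c\rangle/(N\langle X\rangle)\to1$ as well.*

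*Proof.* No fiber carries more than $F$, and no intact fiber carries more than its threshold. Hence

$$X_{\max}\le N\sigma_c\le\sum_iX_i. \tag{5}$$

Part (a) follows from (2) and from $\Pr(X_{\max}<t)\le e^{-NQ(t)}$, since $Q(t)\ge t^{-\mu}-M^{-\mu}$ for $t\ge1$. Averaging (5) gives the first claim of (b).

Let $R=\sum_iX_i-X_{\max}$ and $\mathcal D=\{X_{\max}>2R\}$. For fixed $\delta>0$,

$$\langle X_{\max}\mathbf 1_{\mathcal D}\rangle\ge N\langle X\mathbf 1_{X>\delta M}\rangle\,\Pr(X_2+\dots+X_N<\delta M/2).$$

The last factor tends to one by (2), and $\langle X\mathbf 1_{X>\delta M}\rangle/\langle X\rangle\to1-\delta^{1-\mu}$. Letting $\delta\to0$ proves the claim for $\langle\sigma_c\rangle$.

If two fibers are intact when the final avalanche starts, then $b\le R$. Equation (4), which also holds for ELS, then gives $N\sigma_c\le2R$. By (5) this is impossible on $\mathcal D$. So $\varepsilon_c=X_{\max}$ on $\mathcal D$, while $\varepsilon_c\le\sum_iX_i$ always. ∎

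This proves that the ELS and LLS curves of $\langle\varepsilon_c\rangle$ coincide for $N\ll N_c$, as observed in [1]. It also shows that the exponent $1/\mu$ of [1,2] describes typical samples. The exact mean is dominated by rare bundles containing a fiber of strength comparable to $M$, and is linear in $N$.

At $N\approx N_c$ the strength is of order $M^{1-\mu}$. Under ELS it keeps this order for larger $N$, since the strong fibers alone can carry a load of order $NM^{1-\mu}$.

### 3.2. Size scaling with hand-over of the load

**Theorem 2.** *Fix $\eta>0$. The following hold w.h.p.*

*(a) For every search and $N\le M^{3\mu-\eta}$,*
$$\sigma_c\le CM^{1-\mu}/\Lambda .$$

*(b) For the quadtree search and $N\le M^{2\mu/(1+\mu)-\eta}$,*
$$cM^{1-\mu}/\Lambda\le\sigma_c\le CM^{1-\mu}/\Lambda .$$

*(c) For the nearest search, $\mu<1/3$ and $M^{\mu+\eta}\le N\le M^{3\mu}$,*
$$\sigma_c\ge cM^{1-\mu}\Lambda^{-3(1-\mu)/(1-3\mu)} .$$

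The mechanism behind (a) is a packet of load that grows with each fiber it breaks. Once it exceeds $M$, nothing can stop it.

*Proof of (a).* Set $b_0^{1-\mu}=KM^{1-\mu}/\Lambda$, with $K$ chosen below, and $F_0=2Nb_0^{1-\mu}/(1-\mu)$.

The sum $\sum_i\min(X_i,b_0)$ has mean at most $F_0/2$ and variance at most $b_0F_0/2$. Since $b_0/F_0\to0$, it is below $F_0$ w.h.p. By (4), $F\ge F_0$ then implies $b\ge b_0$.

A load can be split at $b\ge b_0$ only if some site and two of its neighbors all have $X\ge b_0$. This has probability at most $6Nb_0^{-3\mu}\to0$.

Call it a *stop* if the bundle fails, if $b<b_0$ while $F\ge F_0$, or if a load is split at $b\ge b_0$. It suffices to show that w.h.p. a stop occurs by $F=2F_0$.

Let a packet $m\ge b_0$ land on a fiber of load $\ell\ge b_0$, and put $m'=m+\ell$. By (1), the fiber breaks with conditional probability at least $1-y$, where $y=(\ell/m')^\mu$. With $\Phi(m)=(m/b_0)^{1-\mu}$ we claim

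$$-\ln(1-y)\le C_0\,[\Phi(m')-\Phi(m)]. \tag{6}$$

- If $\ell\le m$, then $y\le2^{-\mu}$, so the left side is at most $Cy$. Also $y\le b_0^{\mu-1}\int_m^{m'}s^{-\mu}ds=[\Phi(m')-\Phi(m)]/(1-\mu)$.
- If $\ell>m$, then $1-y\ge\mu m/m'$ and $m'/m>2$, so the left side is at most $C\ln(m'/m)$. Since $\Phi\ge1$, we have $(1-\mu)\ln(m'/m)\le\Phi(m')-\Phi(m)$.

When $m'>M$, breaking is certain. Multiplying (6) along the avalanche shows that, whatever the past and the search, each avalanche begun at $b\ge b_0$ ends in a stop with probability at least

$$p=e^{-C_0\Phi(M)}=e^{-\Lambda/2},$$

where we chose $K=2C_0$.

The hazard rate $-Q'/Q$ is at least $\mu/M$. Avalanches therefore start at rate at least $(\mu/M)\,n\,db=\mu\,dF/M$. The probability of no stop between $F_0$ and $2F_0$ is at most $\exp(-p\mu F_0/M)$. This tends to zero, because $F_0/M\ge ce^\Lambda/\Lambda$. ∎

For the lower bounds we must convert background load into total load.

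**Lemma 1.** *Let $1\le b_*\le M/2$ be deterministic. If w.h.p. $b$ reaches $b_*$ before any load exceeds $M/2$, then w.h.p. $\sigma_c\ge cb_*^{1-\mu}$.*

*Proof.* Write $q=Q(M/2)$. W.h.p. there are at least $Nq/2$ strong fibers, and all are intact at $b_*$. Given the history, the number of intact strong fibers is a sum of independent indicators. In terms of the loads $\ell_i\in[b_*,M/2]$ of the intact fibers, its mean is

$$\sum_i\frac q{Q(\ell_i)}\le Cq\sum_i\ell_i^\mu\le Cq\,b_*^{\mu-1}F .$$

If $F\le cNb_*^{1-\mu}$ with $c$ small, this mean is at most $Nq/8$. By (3), the count then reaches $Nq/2$ with conditional probability at most $e^{-Nq/4}\to0$. ∎

*Proof of (b).* The upper bound is part (a). For the lower bound let $b_1=M^{1/(1+\mu)}$. Then $Nb_1^{-2\mu}\to0$ and $Nb_1^{1-\mu}=o(M)$. So w.h.p. no two adjacent fibers have $X\ge b_1$, and the load injected up to $b_1$ is below $M/4$. From then on all transfers are made by the search.

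Divide the lattice into dyadic blocks of area between $C_1N_c\Lambda$ and $4C_1N_c\Lambda$. There are at most $e^\Lambda$ blocks, so for large $C_1$ each contains a strong fiber w.h.p.

Take $b_*^{1-\mu}=\epsilon M^{1-\mu}/\Lambda$ with $\epsilon$ small. In each block $\sum\min(X_i,b_*)$ has mean at most $M/16$. By (3) it is below $M/4$ in all blocks w.h.p., since $M/b_*\gg\Lambda$.

After $b_1$, no load crosses a block boundary as long as every block has a survivor. Each block then carries at most $M/2$, so its strong fibers stay intact up to $b_*$. Lemma 1 applies. ∎

*Proof of (c).* Here $\ln N$ and $\ln M$ are of order $\Lambda$. Put $K=(C_1\Lambda^3)^{1/(1-3\mu)}$. Call $2^j\le b<2^{j+1}$ epoch $j$, for those $j\ge0$ with $K2^j\le M/2$. Halt the process if in some epoch $j$ a load exceeds $K2^j$.

For large $C_2$, w.h.p. and for all $j$, every site has a fiber with $X>K2^j$ within distance

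$$d_j=C_2(K2^j)^{\mu/2}\Lambda^{1/2}.$$

Until the halt these fibers are intact in epoch $j$, so no transfer in that epoch is longer than $d_j$.

Place a marker at each site. When its fiber breaks, the marker follows the load, choosing uniformly among the receivers. Given the evolution of the bundle, its law is the distribution of the load injected at its starting site.

A fiber on which a marker lands in epoch $j$ has $X>K2^j$ with conditional probability at least $Q(K2^j)/Q(2^j)\ge cK^{-\mu}$. In that case the marker stays there until the epoch ends or the process halts. Hence the probability of more than $1+C_2K^\mu\Lambda$ moves in one epoch is at most $e^{-cC_2\Lambda}$. The total load on such long routes has mean at most $CMN\Lambda e^{-cC_2\Lambda}\to0$, so w.h.p. it is below 1.

Summing over the epochs up to $j$, all other load on a fiber comes from within distance $CK^{3\mu/2}2^{j\mu/2}\Lambda^{3/2}$. By (1), the sum of $\min(X_i,2^{j+1})$ over such a disc has mean at most

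$$CK^{3\mu}\Lambda^32^j\le K2^j/8$$

for large $C_1$. By (3) it is below $K2^j/2$ for all discs and epochs w.h.p. Thus the halt never occurs, and Lemma 1 applies with $b_*\ge M/(4K)$. ∎

### 3.3. Size scaling with tributary load sharing

**Theorem 3.** *(a) If $\Lambda\le M^{\mu(1-\mu)/2}$, then w.h.p.*

$$c\,\frac{M^{1-\mu}}{\Lambda^{2/3}(\ln\Lambda)^{1/3}}\le\sigma_c\le C\,\frac{M^{1-\mu}}{\Lambda^{2/3}}. \tag{7}$$

*(b) For fixed $M>1$ and large $N$, there are constants $c_M,C_M>0$ such that*

$$c_M/N\le\langle\sigma_c\rangle-1\le C_M/N .$$

The exponent has a geometric origin. In units of the spacing of strong fibers, the largest hole has radius $r\sim\Lambda^{1/2}$. If its load were spread evenly over its perimeter, the exponent would be $1/2$. We show that only about $r^{2/3}$ strong fibers can share the load of its center, so each carries an area $r^{4/3}\sim\Lambda^{2/3}$.

#### Lower bound in (7)

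We obtain a stable set by maximizing an energy, in the spirit of variational fracture [14]. The removal step is related to cap coverings of convex bodies [15].

Measure lengths in units of $a=Q(M/2)^{-1/2}$, so that strong fibers have unit density in the sample square $\Omega$. Put

$$D=C_1\Lambda^{1/2},\qquad k=\lceil\ln\Lambda\rceil,\qquad m=C_2k,$$

with large integer constants $C_1,C_2$. For large $\Lambda$ we have $D\le a$. A convex set of area $A$ and diameter at most $CD$ then contains at most $Ca^2(A+1)$ sites. Divide $\Omega$ into equal square tiles of side between $D/8$ and $D/4$.

*Step 1: removing clumps.* A *clump* is a set of $m$ strong fibers with diameter at most $2D$ whose convex hull has area at most $k$. Two points realizing its diameter determine a rectangle of area at most $4k$ and diameter at most $6D$ that contains the others. The expected number of clumps meeting a given tile is therefore at most

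$$(CD^2)^2\,\frac{(Ck)^{m-2}}{(m-2)!}\le e^{-m}.$$

By independence, $J$ disjoint clumps meet the tile with probability at most $e^{-mJ}$.

Delete a maximal family of disjoint clumps, and let $\Pi$ be the remaining strong fibers. Then $\Pi$ contains no clump. A tile loses $D^2/200$ or more fibers with probability at most $e^{-D^2/200}$. It starts with fewer than $D^2/100$ with probability at most $e^{-cD^2}$. There are at most $Ce^\Lambda$ tiles, so w.h.p. each contains at least $D^2/200$ points of $\Pi$.

*Step 2: no large holes.* Let $S\subset\Pi$ maximize

$$\mathcal E(S)=\int_\Omega\min\{\operatorname{dist}(z,S),D\}^2\,dz+g|S|,\qquad g=1300D^2 .$$

Suppose a tile contained no point of $S$. Adding its points of $\Pi$ would raise $g|S|$ by at least $6.5D^4$. The integrand would fall by at most $D^2$, on an area at most $6D^2$. This contradicts maximality. Hence $\operatorname{dist}(z,S)<D/2$ throughout $\Omega$.

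*Step 3: no large cells.* Let $V$ be the Voronoi cell of $y\in S$ in $\Omega$, with area $A\le\pi D^2/4$ and centroid $z_0$. For $y'\in S$, the function

$$\phi_{y'}(z)=|z-y'|^2-|z-y|^2$$

is affine and nonnegative on $V$. Set

$$h=\tfrac2\pi\sqrt{Ak},\qquad U=\{y'\in S:\phi_{y'}(z_0)\le h\}.$$

For $y'\in U$ and $v\in V-z_0$, the inequality $\phi_{y'}(z_0+v)\ge0$ gives $2v\cdot(y'-y)\le h$. Thus $U-y$ lies in $h/2$ times the polar body of $V-z_0$.

By the Blaschke–Santaló inequality [16], if a planar convex body has its centroid at the origin, the product of its area and that of its polar is at most $\pi^2$. So the hull of $U$ has area at most $\pi^2h^2/(4A)=k$. Also $h\le D^2/2$ for large $\Lambda$, so $U$ lies within distance $D$ of $z_0$. Since $\Pi$ has no clump, $|U|<m$.

Now remove $U$, which contains $y$. On the half-size cell $z_0+(V-z_0)/2$, every remaining $y'$ has $\phi_{y'}>h/2$. The integrand of $\mathcal E$ thus rises by at least $h/2$ on an area $A/4$, and it falls nowhere. Maximality gives $Ah/8\le gm$, that is,

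$$A\le C(D^2\sqrt k)^{2/3}\le C\Lambda^{2/3}(\ln\Lambda)^{1/3}.$$

Since $w_S(y)\le Ca^2(A+1)$, $a^2\le CM^\mu$ and $X_y>M/2$, the set $S$ is stable at the lower value in (7). ∎

#### Upper bound in (7)

We return to lattice units. Fix a site $o$ and $r\ge1$. A set $Y$ of sites in the annulus $r\le|y-o|\le3r$ is *admissible* if its images under the inversion

$$y\mapsto o+r^2(y-o)/|y-o|^2$$

are the vertices of a convex polygon, possibly degenerate. Let $H(o,r)$ be the maximum of $\sum_{y\in Y}X_y$ over admissible sets.

**Lemma 2.** *There is $c_0>0$ such that every stable set $S$ has the following properties.*

*(i) If $r\le\operatorname{dist}(o,S)<2r$, then $H(o,r)\ge c_0\sigma r^2$.*

*(ii) If $\operatorname{dist}(o,S)<r$ and $r\le L$, then $\sum_{|y-o|\le3r}X_y\ge c_0\sigma r^2$.*

*Proof.* (i) Let $y\in S$ be nearest to a site $z$ with $|z-o|<r/2$. Then $r\le|y-o|\le3r$. The open disc centered at $z$ with $y$ on its boundary contains $o$ but no point of $S$. Inversion maps its complement into a closed disc that contains the image of $S$ and has the image of $y$ on its boundary. The set of all such $y$ is therefore admissible. It bears the load of at least $c_0r^2$ sites.

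(ii) The sites within $r$ of $o$ are borne by fibers within $3r$ of $o$. ∎

The next estimate adapts the counting of convex lattice polygons [17].

**Lemma 3.** *An admissible set has at most $18\pi r$ elements. For $2\le t\le M$, conditionally on $X\le t$ at all sites within $3r$ of $o$,*

$$\Pr\big(H(o,r)\ge s\big)\le\exp\big[-s/t+C(r^2t^{-\mu})^{1/3}+Crt^{-\mu}\big]. \tag{8}$$

*Proof.* The inverted sites lie in a disc of radius $r$ and are at least $1/9$ apart. A convex polygon in this disc has perimeter at most $2\pi r$, which gives the first claim.

To count polygons with $m$ vertices, list the edges in order of increasing direction in $[0,2\pi)$. Round their directions down to multiples of $2\pi/m$, and their lengths down to $n_ir/m$ with integer $n_i$. The rounded directions are nondecreasing and $\sum n_i<7m$, so the rounded data take at most $C^m$ values.

Given these data and one vertex, the next vertex lies in an annular sector of thickness $r/m$ and arc length at most $2\pi(n_i+1)r/m^2$. Since $m\le Cr$, this sector contains at most $C(n_i+1)B_m$ inverted sites, where

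$$B_m=r^2/m^3+r/m .$$

The first vertex has at most $Cr^2\le Cm^3B_m$ positions, and $\prod(n_i+1)\le e^{7m}$. Hence there are at most $(CB_m)^m$ admissible sets of size $m$.

Subsets of admissible sets are admissible, so

$$e^{H/t}\le\sum_{Y\text{ admissible}}\ \prod_{y\in Y}\big(e^{X_y/t}-1\big).$$

By (1), each factor has conditional mean at most $Ct^{-\mu}$. Using $m^m\ge m!$,

$$\langle e^{H/t}\rangle\le1+\sum_{m\ge1}\left[\frac{(Cr^2t^{-\mu})^m}{(m!)^3}+\frac{(Crt^{-\mu})^m}{m!}\right]\le e^{C(r^2t^{-\mu})^{1/3}+Crt^{-\mu}} .$$

Markov's inequality gives (8). ∎

We now construct a critical defect scale by scale, as is done in bootstrap percolation [18]. Choose small constants $\delta,\theta,\epsilon$, in this order, and set

$$\tau=\epsilon\Lambda^{2/3},\qquad \sigma=M^{1-\mu}/\tau,\qquad x=\sigma^{1/(1-\mu)},\qquad\gamma=\frac2{3-\mu},$$

$$u_j=4^j\delta^2,\qquad r_j=(u_jx^\mu)^{1/2},\qquad t_j=\min(M,\theta xu_j^\gamma).$$

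The restriction on $\Lambda$ gives $x\ge M^{1-\mu/3}$. Thus $r_0,t_0\to\infty$ and $\tau/r_0\to0$.

By Lemma 2, no stable set exists if some site $o$ satisfies

$$\sum_{|y-o|\le3r_0}X_y<c_0\sigma r_0^2,\qquad H(o,r_j)<c_0\sigma r_j^2\quad\text{for all }j\ge0. \tag{9}$$

By (2), the first condition fails with probability at most $C\delta^{2-2\mu}\le1/2$.

For the others, apply (8) with $r=r_j$, $t=t_j$ and $s=c_0\sigma r_j^2$. The ratios of its two positive terms to $s/t$ are at most

$$Cu_j^{-2/3}(t_j/x)^{1-\mu/3}\le C\theta^{1-\mu/3}\qquad\text{and}\qquad C\tau/r_0 .$$

Both are small. Conditionally on $X\le t_j$ within $3r_j$ of $o$, we obtain

$$\Pr\big(H(o,r_j)\ge c_0\sigma r_j^2\big)\le e^{-c_0\sigma r_j^2/(2t_j)}\le\tfrac12 . \tag{10}$$

The last step uses $\sigma r_j^2/t_j\ge u_j^{1-\gamma}/\theta$ and $\gamma<1$.

The conditioning event has probability at least $\exp(-Cr_j^2t_j^{-\mu})$, and it is certain when $t_j=M$. While $t_j<M$, the exponents $r_j^2t_j^{-\mu}=\theta^{-\mu}u_j^{1-\mu\gamma}$ grow geometrically. Their sum is at most

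$$C(M/x)^{(1-\mu\gamma)/\gamma}=C(M/x)^{3(1-\mu)/2}=C\tau^{3/2}.$$

Let $R=M^{\mu/2}\Lambda$. There are $O(\ln\Lambda)$ scales with $r_j\le R$. The events in (9) are decreasing in the thresholds, and Harris's inequality [19] states that decreasing events of independent variables are positively correlated. So (9) holds at all these scales with probability at least

$$\exp(-C\epsilon^{3/2}\Lambda-C\ln\Lambda)\ge e^{-\Lambda/2}.$$

A grid of spacing $\lceil7R\rceil$ provides of order $e^\Lambda/\Lambda^2$ centers for which these events are independent. W.h.p. one of them succeeds.

For $r_j>R$ we have $t_j=M$, because $\Lambda^2\gg\tau^{3/2}$. Then (10) holds without conditioning, with exponent $c_0r_j^2/(2\tau M^\mu)$. Summing over these scales and all centers gives at most $Ce^{\Lambda-c\Lambda^{4/3}}\to0$. Hence w.h.p. some center satisfies all of (9), and $\sigma_c<\sigma$. ∎

#### Infinite size limit

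*Proof of Theorem 3(b).* Let $\sigma=1+s$ with $0<s\le M-1$. Lemma 3 gives $H(o,r)\le18\pi Mr$. By Lemma 2(i), a stable set must therefore come within $R_M=18\pi M/c_0$ of every site. Let $1/\zeta$ be the number of lattice points in a disc of this radius.

Suppose that $X_o<\sigma$ and that all other thresholds within $R_M$ of $o$ are below $1+\zeta$. A stable set cannot contain $o$. Its fiber nearest to $o$ then carries at least $\sigma(1+\zeta)$, which exceeds its threshold. So no stable set exists.

This configuration has probability at least $c_Ms$, and there are of order $N$ disjoint discs in which it can occur. Hence $\Pr(\sigma_c\ge1+s)\le e^{-c_MNs}$. Integrating over $s$ gives the upper bound. The lower bound follows from $\sigma_c\ge\min_iX_i$. ∎

## 4. Discussion and conclusions

Fat-tailed disorder delays the weakening of a bundle until $N\approx N_c$. Below this size the load sharing rule does not affect the order of the strength. Above it the rule decides the scaling. In the ranges stated in the theorems, the results are as follows.

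| Size | Load sharing | $\sigma_c/M^{1-\mu}$ |
|---|---|---|
| $N\le N_c$ | any conserving rule | of order $(N/N_c)^{1/\mu-1}$ |
| $N\gg N_c$ | ELS | of order $1$ |
| $N\gg N_c$ | hand-over, any search | at most $C/\Lambda$ |
| $N\gg N_c$ | hand-over, quadtree search | of order $1/\Lambda$ |
| $N\gg N_c$ | hand-over, nearest search, $\mu<1/3$ | between two negative powers of $\Lambda$ |
| $N\gg N_c$ | tributary | $\Lambda^{-2/3+o(1)}$ |

For every LLS rule treated here, the ratio of LLS to ELS strength tends to zero as $N/N_c$ grows in these ranges. Where we have bounds on both sides, they exclude a scaling function of the form $G_\infty+G_1(N/N_c)^{-\beta}$ for the stress. The upper bounds exclude $G_\infty>0$, and the lower bounds exclude $G_\infty=0$. For the tributary rule, a power law appears in the final approach to the infinite size limit. Its exponent is 1, and the limit is the lower cutoff of the thresholds, whatever the upper cutoff.

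These are asymptotic statements about the stress, while the fit in [1] concerns the strain at finite cutoffs. The hand-over results also rest on our conventions for isolated fibers and for external increments, which Ref. [1] leaves unspecified. The tributary rule is a different model from the one simulated there.

Three questions remain open: whether the factor $(\ln\Lambda)^{1/3}$ in (7) can be removed, whether the nearest search attains the order $1/\Lambda$, and what the infinite size limit of the hand-over rule is at fixed cutoff. For the nearest search with $\mu\ge1/3$, only the upper bound is proved above $N_c$.
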